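\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Polynomial estimates on exponential curves by counting frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent For irrational $\alpha\in(0,1)$, let $E_n(\alpha)$ be the
largest norm on the unit bidisk of a polynomial of degree at most $n$
that is bounded by $1$ on $\{(e^z,e^{\alpha z}):|z|\leq1\}$. We give
a short proof of the estimates of Coman and Poletsky for
$E_n(\alpha)$, based on counting the numbers $j+k\alpha$ in an
interval. The proof also shows that
$\log E_n(\alpha)=\frac12n^2\log n+[n/q_s]\log q_{s+1}+O(n^2)$
uniformly in $\alpha$, where $q_s\leq n<q_{s+1}$ are consecutive
denominators of convergents to $\alpha$.
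\end{abstract}

\maketitle

\section{Introduction}

A polynomial in two variables is determined by its values on a small
arc of a transcendental curve. Quantitative forms of this fact were
obtained by Coman and Poletsky for the graph of $e^z$ in \cite{CP03},
and for graphs of entire functions of finite order in \cite{CP07}. In
\cite{CP10} they treated the curves $(e^z,e^{\alpha z})$, for which
the answer depends on the arithmetic of $\alpha$. This note gives a
simpler proof of the main theorem of that paper.

Write $\Delta$ for the closed unit disk, $\|\cdot\|_X$ for the uniform
norm on $X$, and $\mathcal P_n$ for the polynomials in
$\mathbb C[z,w]$ of degree at most $n$. Given
$\alpha\in(0,1)\setminus\mathbb Q$, put
$K=\{(e^z,e^{\alpha z}):z\in\Delta\}$ and
\[
E_n(\alpha)=\sup\{\|P\|_{\Delta^2}:\,P\in\mathcal P_n,\ \|P\|_K\leq1\},
\qquad e_n(\alpha)=\log E_n(\alpha).
\]
The convergents to $\alpha$ are written $p_s/q_s$, $s\geq0$, and $[x]$
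is the integer part of $x$. Theorem 1.1 of \cite{CP10} asserts that,
for $q_s\leq n<q_{s+1}$,
\begin{equation}\label{e:CP}
\begin{split}
e_n(\alpha)&\geq\max\left\{\frac{n^2\log n}{2}-n^2,\
\left[\frac{n}{q_s}\right]\log q_{s+1}-n\right\},\\
e_n(\alpha)&\leq\frac{n^2\log n}{2}+9n^2+\frac{n}{q_s}\log q_{s+1}.
\end{split}
\end{equation}

The main work in \cite{CP10} is to bound from below the product of the
distances from one frequency $j+k\alpha$ to all the others. The
factors are grouped according to $k$, and the product is estimated by
means of three lemmas \cite[Lemmas 2.4--2.6]{CP10}. These use
Stirling's formula, Legendre's criterion for convergents, and case
distinctions. The same scheme was followed by Kadyrov and Lawrence
\cite{KL} for Diophantine vectors in higher dimensions, and by Kadyrov
and Sapazhanov \cite{KS} for non-real $\alpha$.

We order the factors by size instead. One pigeonhole count then bounds
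the $i$-th smallest factor, and takes the place of all three lemmas.
In addition, a single test polynomial gives both lower bounds in
(\ref{e:CP}). The result is the following statement, which contains
(\ref{e:CP}) because $0\leq[n/q_s]\log q_{s+1}\leq(n/q_s)\log q_{s+1}$.

\begin{Theorem}\label{T:main}
For every irrational $\alpha\in(0,1)$ and all integers $s\geq0$ and
$n$ with $q_s\leq n<q_{s+1}$,
\[
\max\left\{\frac{n^2\log n}{2}-n^2,\,-n\right\}
\leq e_n(\alpha)-\left[\frac{n}{q_s}\right]\log q_{s+1}
\leq\frac{n^2\log n}{2}+7n^2.
\]
\end{Theorem}

The two sides now differ by $O(n^2)$ for every $\alpha$, so one can
tell exactly when the arithmetic term is negligible.

\begin{Corollary}\label{C:asym}
For irrational $\alpha\in(0,1)$, the relation
$e_n(\alpha)\sim\frac12n^2\log n$ holds if and only if
$\log q_{s+1}=o(q_s^2\log q_s)$.
\end{Corollary}

Several ingredients are borrowed. The use of a differential operator
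to isolate a coefficient is taken from \cite{CP10}. Our test
polynomial is, up to a constant, the one used there for the first
lower bound; we write it as a divided difference of the exponential,
a construction that goes back to Hermite. The cluster of frequencies
at the end of the proof of Lemma \ref{L:count} comes from the
polynomial $(z^{p_s}-w^{q_s})^{[n/q_s]}$, which gives the second lower
bound in \cite{CP10}. Cutting the multiples of $\alpha$ into blocks of
length $q_s$ is a familiar device in the estimation of Weyl sums (see
e.g.\ \cite[Lemma 2.2]{V}).

Section \ref{S:proof} contains the proofs. It relies on no result of
the papers above, and quotes only two textbook properties of
convergents.

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

Fix $\alpha\in(0,1)\setminus\mathbb Q$. Its convergents satisfy
$q_0=1$ and $0\leq p_r\leq q_r$, and have the following properties.

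\begin{Theorem}[{\cite[Theorems 9 and 13]{Khi}, \cite[Chapter I, Theorem 5E]{Sch}}]
\label{T:cf}
Let $r\geq1$. Then
\[
(2q_r)^{-1}<|q_{r-1}\alpha-p_{r-1}|<q_r^{-1},
\]
and $|k\alpha-j|\geq|q_{r-1}\alpha-p_{r-1}|$ for all integers $j,k$
with $1\leq k<q_r$.
\end{Theorem}

Consequently, for $r\geq0$ and integers $j,k$,
\begin{equation}\label{e:sep}
|j+k\alpha|\geq\frac1{2q_r}\qquad
\text{if $(j,k)\neq(0,0)$ and $|k|<q_r$.}
\end{equation}
(This is trivial for $k=0$, which is the only case when $r=0$.)

From now on $q_s\leq n<q_{s+1}$, $m=[n/q_s]$ and $N=n(n+3)/2$, so that
$1\leq m\leq n<N$. The set of frequencies
\[
\Lambda=\{j+k\alpha:\ j,k\in\mathbb Z,\ j,k\geq0,\ j+k\leq n\}
\subset[0,n]
\]
has $N+1$ elements, since $\alpha$ is irrational. Define
\[
\beta_\lambda=\prod_{\mu\in\Lambda\setminus\{\lambda\}}(\lambda-\mu)
\quad(\lambda\in\Lambda),\qquad
\beta=\min_{\lambda\in\Lambda}|\beta_\lambda|.
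\]
The first lemma reduces the theorem to an estimate of $\beta$, and the
second supplies that estimate.

\begin{Lemma}\label{L:reduce}
$\displaystyle e^{-n}\,\frac{N!}{\beta}\leq E_n(\alpha)\leq
(N+1)\,e^n\,\frac{N!}{\beta}$.
\end{Lemma}

\begin{proof}
For $P\in\mathcal P_n$ and $\lambda=j+k\alpha\in\Lambda$, let
$c_\lambda$ be the coefficient of $z^jw^k$ in $P$, and put
\[
f(z)=P(e^z,e^{\alpha z})=\sum_{\lambda\in\Lambda}c_\lambda e^{\lambda z}.
\]
Then $\|P\|_K=\|f\|_\Delta$ and
$\max|c_\lambda|\leq\|P\|_{\Delta^2}\leq(N+1)\max|c_\lambda|$.

Suppose that $\|f\|_\Delta\leq1$, so that $|f^{(t)}(0)|\leq t!$ by
Cauchy's inequalities. Fix $\lambda\in\Lambda$ and expand
$R(x)=\prod_{\mu\neq\lambda}(x-\mu)=\sum_{t=0}^Na_tx^t$. The roots lie
in $[0,n]$, so $|a_t|\leq\binom Ntn^{N-t}$. Since
$f^{(t)}(0)=\sum_\mu c_\mu\mu^t$, we get
\[
|c_\lambda\beta_\lambda|=\Big|\sum_{\mu\in\Lambda}c_\mu R(\mu)\Big|
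=\Big|\sum_{t=0}^Na_tf^{(t)}(0)\Big|
\leq N!\sum_{t=0}^N\frac{n^{N-t}}{(N-t)!}\leq N!\,e^n.
\]
This gives the upper bound.

For the lower bound choose $c_\lambda=1/\beta_\lambda$, so that
$\|P\|_{\Delta^2}\geq1/\beta$. If $g$ is a smooth real function on
$[0,n]$, then $\sum_\lambda g(\lambda)/\beta_\lambda$ is the
coefficient of $x^N$ in the Lagrange polynomial interpolating $g$ on
$\Lambda$. By Rolle's theorem it equals $g^{(N)}(\xi)/N!$ for some
$\xi\in[0,n]$. Given $z\in\Delta$, take
$g(x)=\operatorname{Re}(ue^{xz})$, where $|u|=1$ and $uf(z)=|f(z)|$.
The $\beta_\lambda$ are real, so $|f(z)|=g^{(N)}(\xi)/N!\leq e^n/N!$.
Thus $\|P\|_K\leq e^n/N!$.
\end{proof}

\begin{Lemma}\label{L:count}
$\displaystyle\frac{(N-m)!}{(8n)^{N-m}\,(2q_{s+1})^m}\leq\beta\leq
\frac{n^N}{q_{s+1}^m}$.
\end{Lemma}

\begin{proof}
Divide the points $j+k\alpha$ of $\Lambda$ into $m+1$ classes according
to the value of $[k/q_s]$. By (\ref{e:sep}) with $r=s$, distinct
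points of one class are at least $1/(2q_s)$ apart. As
$(m+1)q_s\leq2n$, a closed interval of length $2d$ therefore contains
at most
\[
(m+1)(4q_sd+1)\leq8nd+m+1
\]
points of $\Lambda$.

Fix $\lambda\in\Lambda$, and let $d_1\leq\dots\leq d_N$ be its
distances to the other points of $\Lambda$. The interval
$[\lambda-d_i,\lambda+d_i]$ contains at least $i+1$ points of
$\Lambda$, so the count gives the first of the inequalities
\[
d_i\geq\frac{i-m}{8n}\,,\qquad d_i\geq\frac1{2q_{s+1}}\,.
\]
The second is (\ref{e:sep}) with $r=s+1$, which applies because
$n<q_{s+1}$. Using the first for $i>m$ and the second for $i\leq m$,
we obtain the lower bound for $|\beta_\lambda|=d_1\cdots d_N$.

For the upper bound take $\lambda=mp_s$. The points
$\lambda+t(q_s\alpha-p_s)=(m-t)p_s+tq_s\alpha$, $0\leq t\leq m$,
belong to $\Lambda$, since $(m-t)p_s+tq_s\leq mq_s\leq n$. By Theorem
\ref{T:cf} they lie within $n/q_{s+1}$ of $\lambda$. So $m$ factors of
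$|\beta_\lambda|$ are at most $n/q_{s+1}$, and the remaining ones are
at most $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The two lemmas and the inequality $N!/(N-m)!\leq N^m$ give
\begin{equation}\label{e:both}
e^{-n}\,\frac{N!}{n^N}\leq\frac{E_n(\alpha)}{q_{s+1}^m}\leq
(N+1)\,e^n\left(\frac N{4n}\right)^m(8n)^N.
\end{equation}
It only remains to take logarithms.

On the right, use $N+1\leq3^n$, $(N/4n)^m\leq n^n$, $N\leq2n^2$ and
$1+\log n\leq n$. The logarithm of that side is at most
\[
\frac{n^2\log n}2+N\log8+n\left(\log(3e)+\frac52\log n\right)
\leq\frac{n^2\log n}2+4.2\,n^2+2.5\,n^2,
\]
which proves the upper estimate.

On the left, we need
\[
\log\frac{N!}{n^N}\geq\max\left\{\frac{n^2\log n}2+n-n^2,\ 0\right\}.
\]
For $n=1,2$ the maximum is $0$, while $N!/n^N$ equals $2$ and $15/4$
respectively. For $n\geq3$ we have $n+3>2e$, and
$\log(1+3/n)\geq(3/n)\log2\geq2/n$ by concavity. Hence
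\[
\log\frac N{en}=\log\frac{n+3}{2e}\geq
\max\left\{\log n+\frac2n-2,\ 0\right\}.
\]
Multiplying by $N\geq n^2/2$ and using $N!\geq(N/e)^N$ gives the
required inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:asym}]
By Theorem \ref{T:main}, $e_n(\alpha)\sim\frac12n^2\log n$ is
equivalent to $[n/q_s]\log q_{s+1}=o(n^2\log n)$, where $s$ is
determined by $q_s\leq n<q_{s+1}$. For fixed $s\geq2$, the ratio
$[n/q_s]\log q_{s+1}/(n^2\log n)$ is largest on this range at $n=q_s$,
where it equals $\log q_{s+1}/(q_s^2\log q_s)$.
\end{proof}

\end{document}
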